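\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Supercongruences for higher Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimoto and Wakayama conjectured two-term congruences modulo $p^r$ for the higher Ap\'ery-like numbers of the non-commutative harmonic oscillator. We show that these congruences can fail as originally normalized. With a corrected normalization, we prove them for all odd primes, and even modulo $p^{2r}$ when $p \geq 5$.
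\end{abstract}

\maketitle

\section{Introduction}

The numbers $A(n)=\sum_j \binom{n}{j}^2\binom{n+j}{j}^2$ from Ap\'ery's work on $\zeta(3)$ satisfy $A(mp^r)\equiv A(mp^{r-1})$ modulo $p^{3r}$ for primes $p\geq5$. This is due to Gessel \cite{gessel} for $r=1$ and to Coster \cite{coster} in general; see also \cite{beukers}. A sequence with similar features arose when Ichinose and Wakayama \cite{iw} evaluated the spectral zeta function of the non-commutative harmonic oscillator at $2$, namely
\begin{equation*}
  J_2(n)=\sum_{j=0}^n(-1)^j\binom{n}{j}\binom{-1/2}{j}^2 .
\end{equation*}
Kimoto and Wakayama \cite{kw1} showed that $J_2(mp^r)\equiv J_2(mp^{r-1})$ modulo $p^r$ for odd primes $p$. They also conjectured a congruence for the sum of the squares $J_2(n)^2$, which was proved by Long, Osburn and Swisher \cite{los}. The integers $16^nJ_2(n)$ form one of Zagier's Legendrian sequences \cite{zagier}, and further congruences for them appear in \cite{zhsun}.

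This paper concerns the \emph{higher Ap\'ery-like numbers} of \cite{kw2}, which play the same role for the value of the spectral zeta function at an integer $k\geq2$. They are determined by
\begin{equation}\label{eq:rec}
  (n+1)^2J_k(n+1)-\left(2n^2+2n+\tfrac34\right)J_k(n)+n^2J_k(n-1)=J_{k-2}(n)
\end{equation}
for $k\geq2$ and $n\geq0$, where $J_2(0)=1$, $J_k(0)=0$ for $k\geq3$, and
\begin{equation*}
  J_0(n)=0,\qquad J_1(n)=\sum_{j=0}^n\binom{n}{j}\frac{(-1)^j}{2j+1}=\frac{2^nn!}{(2n+1)!!}.
\end{equation*}
These are the normalized numbers denoted by $\tilde J_k(n)$ in \cite{kw2}. The first few are listed in Table~\ref{tbl:values} of Section~\ref{sec:concl}. For $k\geq3$ they have odd primes in their denominators, to an extent measured by the weight
\begin{equation*}
  w=\begin{cases} k-2, & \text{if $k$ is even,}\\ k, & \text{if $k$ is odd.}\end{cases}
\end{equation*}
In \cite[Section 3]{kw2}, it is proved that
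\begin{equation}\label{eq:kw}
  p^{wr}J_k(mp^r)\equiv p^{w(r-1)}J_k(mp^{r-1}) \pmod{p^r}
\end{equation}
when $k$ is even and $m<p/2$. On numerical evidence, Kimoto and Wakayama conjectured congruences of this shape for odd $k$ and for all $m$. For larger $m$, the two sides of \eqref{eq:kw} need not be $p$-integral, and they are normalized by dividing by the value at $r=1$. We paraphrase the conjecture in our notation.

\begin{conjecture}\label{conj:kw}
Let $p$ be an odd prime, and let $k\geq3$ and $m\geq1$ be such that $J_k(mp)\neq0$. Then the quotients
\begin{equation*}
  R_r=\frac{p^{wr}J_k(mp^r)}{p^{w}J_k(mp)}
\end{equation*}
satisfy $R_r\equiv R_{r-1} \pmod{p^r}$ for all $r\geq2$.
\end{conjecture}

Our aim is to settle this conjecture. The congruences turn out to be true, and twice as strong as predicted, provided that one normalizes differently. Let $\ell(n)$ be the largest integer with $p^{\ell(n)}\leq2n$, and put
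\begin{equation*}
  \cJ_k(n)=16^n\,p^{w\ell(n)}J_k(n).
\end{equation*}
We write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and $k\geq2$. Then $\cJ_k(n)$ is $p$-integral for all $n\geq1$. If $p\geq5$, then, for all integers $m,r\geq1$,
\begin{equation}\label{eq:main}
  \cJ_k(mp^r)\equiv\cJ_k(mp^{r-1}) \pmod{p^{2r}}.
\end{equation}
If $p=3$, then the same congruence holds modulo $3^r$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $p=7$. For every integer $B\geq1$, there is an integer $m\geq1$ such that, with $k=14m-2$, we have $J_k(7m)\neq0$ and
\begin{equation*}
  v_7(R_r)=-B\quad\text{for } r\geq2,\qquad v_7(R_r-R_{r-1})=r-B\quad\text{for } r\geq6.
\end{equation*}
\end{theorem}

If $m<p/2$, then $\ell(mp^r)=r$. Since $16^{mp^r}\equiv16^{mp^{r-1}}$ modulo $p^r$, Theorem~\ref{thm:main} contains \eqref{eq:kw} and extends it to odd $k$. It also proves Conjecture~\ref{conj:kw} whenever $p\geq5$ and $p^3\nmid\cJ_k(mp)$. Indeed, in that case \eqref{eq:main} shows that the numbers $16^{mp^r}R_r$ are units and that consecutive ones agree modulo $p^{2r-2}$.

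By Theorem~\ref{thm:counter}, some hypothesis of this kind is necessary. Conjecture~\ref{conj:kw} is false, and it remains false if $r$ is shifted, if $r$ is assumed to be large, or if the modulus is lowered by a fixed power of $p$. The reason is that $J_k(mp)$ can be accidentally divisible by a high power of $p$.

As in \cite{beukers}, \cite{gessel} and \cite{oss}, we compare a binomial sum of length $pN$ with one of length $N$ by grouping its terms into blocks. Here, a comparison block by block only gives the modulus $p^r$. To reach $p^{2r}$, we reduce the block sums modulo telescoping terms, in the spirit of Dwork's work on hypergeometric functions \cite{dwork}. This leaves a single obstruction, which we evaluate at the parameters for which our series terminate. Interpolation from terminating series is familiar from \cite{lr} and \cite{mp}. In our case, the obstruction vanishes because $(-1)^x$ is not a $p$-adically continuous function of $x$.

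Theorems~\ref{thm:main} and \ref{thm:counter} are proved in Section~\ref{sec:proof}. In Section~\ref{sec:other}, we apply the same argument to other Legendrian sequences. Section~\ref{sec:concl} contains numerical examples and some open questions.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:counter}}\label{sec:proof}

In this section, $p$ is an odd prime and $(z)_j=z(z+1)\cdots(z+j-1)$. Let $x$ be a parameter, and put
\begin{equation*}
  \lambda=x+\tfrac12,\qquad q(j)=(j-x)(j+x+1)=\left(j+\tfrac12\right)^2-\lambda^2 .
\end{equation*}
Note that $q(-1-j)=q(j)$. We define polynomials $t_j=t_j(x)$ and $U_j=U_j(x)$ by $t_0=1$, $U_0=0$ and
\begin{equation}\label{eq:tU}
  (j+1)^2t_{j+1}=q(j)t_j,\qquad (j+1)^2U_{j+1}=q(j)U_j-\frac{1}{2j+1}.
\end{equation}
With $c_j=16^{-j}\binom{2j}{j}^2$, we have
\begin{equation}\label{eq:t}
  t_j=\frac{(-x)_j(x+1)_j}{j!^2}=(-1)^j\binom{x}{j}\binom{x+j}{j}=c_j\prod_{i=0}^{j-1}\left(1-\frac{4\lambda^2}{(2i+1)^2}\right).
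\end{equation}
The binomial transforms
\begin{equation*}
  E_n(x)=\sum_{j=0}^n(-1)^j\binom{n}{j}t_j(x),\qquad O_n(x)=\sum_{j=0}^n(-1)^j\binom{n}{j}U_j(x)
\end{equation*}
allow us to treat all $k$ at once. The following lemma is a generating function form of the explicit formulas in \cite{kw2}.

\begin{lemma}\label{lem:gf}
For integers $n\geq0$,
\begin{equation*}
  E_n(x)=\sum_{s\geq0}J_{2s+2}(n)\lambda^{2s},\qquad O_n(x)=\sum_{s\geq0}J_{2s+3}(n)\lambda^{2s}.
\end{equation*}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation*}
  (n+1)^2\binom{n+1}{j}-\left(2n^2+2n+\tfrac34\right)\binom{n}{j}+n^2\binom{n-1}{j}
  =j^2\binom{n}{j-1}+\left(j+\tfrac12\right)^2\binom{n}{j}.
\end{equation*}
Hence the operator on the left of \eqref{eq:rec} sends the binomial transform of a sequence $y_j$ to that of $(j+\frac12)^2y_j-(j+1)^2y_{j+1}$. By \eqref{eq:tU}, it sends $E_n$ to $\lambda^2E_n$ and $O_n$ to $\lambda^2O_n+J_1(n)$. Since $E_0=1$ and $O_0=0$, the claim follows by comparing coefficients.
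\end{proof}

We need three classical evaluations, in which $H_x=1+\frac12+\dots+\frac1x$.

\begin{lemma}\label{lem:sums}
For integers $x\geq0$,
\begin{equation*}
  \sum_{j\geq0}t_j=(-1)^x,\qquad \sum_{j\geq1}\frac{t_j}{j}=-2H_x,\qquad \sum_{j\geq0}\frac{t_j}{2j+1}=\frac{1}{2x+1}.
\end{equation*}
\end{lemma}

\begin{proof}
In the partial fraction expansion
\begin{equation*}
  \frac{(1-z)_x}{(z)_{x+1}}=\sum_{j=0}^x\frac{t_j}{z+j},
\end{equation*}
compare the leading terms at $z=\infty$, the constant terms at $z=0$, and the values at $z=\frac12$.
\end{proof}

We write $\Z_p\langle\,\cdot\,\rangle$ for a ring of power series whose coefficients lie in $\Z_p$ and tend to $0$. Such a series defines a continuous function of its $p$-adic integer arguments, and it is determined by its values at nonnegative integers. Let $\mu$ be a new variable and put $\cO=\Z_p\langle\mu\rangle$. Congruences in $\cO$ are to be read coefficientwise.

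\begin{lemma}\label{lem:int}
Let $N\geq1$, $L=\ell(N)$ and $\lambda=p^L\mu$. Then $t_j\in\cO$ and $p^{3L}U_j\in\cO$ for $j\leq N$. Moreover, if $y_0=0$ and
\begin{equation}\label{eq:inhom}
  (j+1)^2y_{j+1}=q(j)y_j+\varepsilon_j\qquad(0\leq j<N)
\end{equation}
with all $\varepsilon_j\in\cO$, then $p^{2L}y_j\in\cO$ for $j\leq N$.
\end{lemma}

\begin{proof}
For $i<N$ we have $v_p(2i+1)\leq L$, so that $t_j\in\cO$ by \eqref{eq:t}. The solution of \eqref{eq:inhom} is
\begin{equation*}
  y_j=\sum_{i=0}^{j-1}\frac{4c_j\,\varepsilon_i}{(2i+1)^2c_i}\prod_{l=i+1}^{j-1}\left(1-\frac{4\lambda^2}{(2l+1)^2}\right).
\end{equation*}
The reciprocal of $(2i+1)\binom{2i}{i}$ equals $\int_0^1z^i(1-z)^i\,dz$, which is an integer combination of $1,\frac12,\dots,\frac{1}{2i+1}$. Therefore $v_p((2i+1)^2c_i)\leq2L$, and $p^{2L}y_j\in\cO$. The claim for $U_j$ is the case $y_j=p^LU_j$.
\end{proof}

Let $\Gamma_p$ be Morita's $p$-adic gamma function. Thus $\Gamma_p(0)=1$, and $\Gamma_p(z+1)/\Gamma_p(z)$ equals $-z$ if $z$ is a unit and $-1$ otherwise. We use the following standard fact (see \cite[Chapter 7]{robert} or \cite{lr}): for $z\in\Z_p$,
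\begin{equation}\label{eq:gamma}
  \Gamma_p(pz)=\sum_{d\geq0}\gamma_dz^d,\qquad \gamma_d\in\Z_p,\qquad v_p(\gamma_d)\geq\alpha d,\qquad \alpha=1-\frac1p-\frac{1}{p-1}.
\end{equation}

Let $\cT=\Z_p\langle j,N,x\rangle$. Let $\cA\subset\cT$ be the ring of series in which the coefficient of each monomial of total degree $d$ has valuation at least $\alpha d$. This ring is stable under translating the variables by elements of $\Z_p$, and its elements with unit constant term are invertible in it. If $b\in\Z$ and $z$ is an integer linear form in the variables, then $\cA$ contains $b+pz$ and, by \eqref{eq:gamma}, also $\Gamma_p(b+pz)$. Nonconstant terms of elements of $\cA$ are divisible by $p$. If $p\geq5$, then $\alpha\geq\frac{11}{20}$, so that terms of degree at least $2$ are divisible by $p^2$.

Fix an integer $a$ with $0\leq a<p$, and put
\begin{equation*}
  X=px+a,\qquad Q(j)=(j-X)(j+X+1).
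\end{equation*}
Our theorems only require $a=(p-1)/2$, in which case $X+\frac12=p\lambda$. For $0\leq b<p$, we define the following elements of $\cA$, suppressing their dependence on $x$:
\begin{align*}
  \Pi(j)&=\frac{\Gamma_p(pj-X)\,\Gamma_p(pj+X+1)}{\Gamma_p(-X)\,\Gamma_p(X+1)\,\Gamma_p(pj)^2},
  &\Pi_b(j)&=\Pi(j)\prod_{i=0}^{b-1}\frac{Q(pj+i)}{(pj+i+1)^2},\\
  \beta_b(j,N)&=\frac{\Gamma_p(pj-pN)}{\Gamma_p(pj)\,\Gamma_p(-pN)}\cdot\frac{(pj-pN)_b}{(pj+1)_b},
  &\Psi(j,N)&=\sum_{b=0}^{p-1}\beta_b(j,N)\,\Pi_b(j).
\end{align*}

\begin{lemma}\label{lem:block}
For integers $j,N\geq0$ and $0\leq b<p$,
\begin{equation}\label{eq:block}
  (-1)^{pj+b}\binom{pN}{pj+b}=(-1)^j\binom{N}{j}\beta_b(j,N),\qquad t_{pj+b}(X)=t_j(x)\,\Pi_b(j).
\end{equation}
Consequently,
\begin{equation}\label{eq:EPsi}
  E_{pN}(X)=\sum_{j\geq0}(-1)^j\binom{N}{j}t_j(x)\,\Psi(j,N).
\end{equation}
Moreover, $\Psi(N,N)=\Pi(N)$ and $\Psi(0,0)=1$.
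\end{lemma}

\begin{proof}
In the four products $(-pN)_{pj}$, $(pj)!$, $(-X)_{pj}$ and $(X+1)_{pj}$, the factors divisible by $p$ contribute $p^j$ times $(-N)_j$, $j!$, $(-x)_j$ and $(x+1)_j$, respectively. The remaining factors of a product $(z)_{pj}$ contribute $(-1)^{pj}\Gamma_p(z+pj)/\Gamma_p(z)$. Since $(-1)^i\binom{n}{i}=(-n)_i/i!$, this proves \eqref{eq:block} for $b=0$. Multiplying by the next $b$ factors gives the general case, and summing gives \eqref{eq:EPsi}. Finally, $\beta_b(N,N)=0$ for $b\geq1$, while $\beta_0(N,N)=1$ by \eqref{eq:block}.
\end{proof}

We call $\varphi=\sum_{l\geq0}\varphi_l(x)j^l\in\Z_p\langle j,x\rangle$ \emph{admissible} if the coefficients of each $\varphi_l$ have valuation at least $\alpha(l+1)$. Since $\Psi\in\cA$ and $\Psi(0,0)=1$, we can write
\begin{equation}\label{eq:Psi}
  \Psi(j,N)=1+j\psi(j)+N\chi(j,N)
\end{equation}
with $\psi$ admissible and $\chi\in p\cT$. Define
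\begin{equation*}
  (\cL g)(j)=q(j)g(j+1)-j^2g(j).
\end{equation*}
By \eqref{eq:tU}, we have $t_j\,(\cL g)(j)=(j+1)^2t_{j+1}g(j+1)-j^2t_jg(j)$. Hence, for integers $x\geq0$,
\begin{equation}\label{eq:tele}
  \sum_{j\geq0}t_j\,(\cL g)(j)=0.
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $p\geq5$. Every admissible $\varphi$ can be written as $\varphi=C+\cL g$ with $C\in\Z_p\langle x\rangle$ and $g\in p^2\Z_p\langle j,x\rangle$. For integers $x\geq0$, we then have
\begin{equation}\label{eq:C}
  \sum_{j\geq0}t_j\,\varphi(j)=(-1)^xC(x).
\end{equation}
\end{lemma}

\begin{proof}
For $l\geq1$, the polynomial $\cL j^{l-1}\in\Z[j,x]$ has degree $l$ in $j$ and leading coefficient $l$. By induction, $l!\,j^l=C_l+\cL g_l$ with $C_l\in\Z[x]$ and $g_l\in\Z[j,x]$, where $g_0=0$ and $g_1=1$. Put
\begin{equation}\label{eq:g}
  C=\sum_{l\geq0}\frac{\varphi_l}{l!}\,C_l,\qquad g=\sum_{l\geq1}\frac{\varphi_l}{l!}\,g_l.
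\end{equation}
For $l\geq1$, the coefficients of $\varphi_l/l!$ have valuation at least
\begin{equation*}
  \frac{11(l+1)}{20}-\frac{l-1}{4}=\frac{3l+8}{10}>1.
\end{equation*}
Thus both series converge, and $g$ is divisible by $p^2$. Equation \eqref{eq:C} follows from \eqref{eq:tele} and Lemma~\ref{lem:sums}.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $p\geq5$. Then $\psi=\cL g$, where $g\in p^2\Z_p\langle j,x\rangle$ is given by \eqref{eq:g} with $\varphi=\psi$. Moreover, for integers $x\geq0$,
\begin{equation}\label{eq:Hstar}
  \psi(0)+\chi(0,0)=2pH^*(X),\qquad\text{where } H^*(X)=\sum_{\substack{1\leq i\leq X\\ p\nmid i}}\frac1i.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=C+\cL g$ as in Lemma~\ref{lem:reduce}, and fix an integer $x\geq0$. Then $E_{pN}(X)$ is a polynomial in $N$, and the sum in \eqref{eq:EPsi} stops at $j=x$. Hence \eqref{eq:EPsi} is an identity of convergent power series in $N$, and we may differentiate it at $N=0$. For $j\geq1$, the polynomial $(-1)^j\binom{N}{j}$ vanishes at $N=0$ with derivative $-1/j$. Using Lemma~\ref{lem:sums}, \eqref{eq:Psi} and \eqref{eq:C}, we obtain
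\begin{align*}
  2pH_X&=\chi(0,0)-\sum_{j\geq1}\frac{t_j}{j}\bigl(1+j\psi(j)\bigr)\\
  &=\chi(0,0)+2H_x+\psi(0)-(-1)^xC(x).
\end{align*}
Since $pH_X-H_x=pH^*(X)$, this says that
\begin{equation}\label{eq:parity}
  (-1)^xC(x)=\psi(0)+\chi(0,0)-2pH^*(px+a).
\end{equation}
The reciprocals of the units among any $p^e$ consecutive integers sum to $0$ modulo $p^e$. Therefore $H^*$, and with it the right-hand side of \eqref{eq:parity}, extends continuously to $\Z_p$. The even and the odd nonnegative integers are both dense in $\Z_p$, so the right-hand side equals both $C$ and $-C$. Hence $C=0$, and \eqref{eq:Hstar} follows.
\end{proof}

From now on, $g$ is the series of Lemma~\ref{lem:exact}.

\begin{lemma}\label{lem:key}
Let $p\geq5$, $N\geq1$ and $x\in\Z_p[\mu]$. Suppose that $y_0,\dots,y_N\in\cO$ satisfy \eqref{eq:inhom} with all $\varepsilon_j\in N\cO$, and put $u_j=(-1)^j\binom{N}{j}y_j$. Then
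\begin{equation}\label{eq:key}
  \sum_{j=0}^Nu_j\Psi(j,N)\equiv\Pi(N)\sum_{j=0}^Nu_j \pmod{p^2N^2}.
\end{equation}
If, in addition, $\varepsilon_j=0$ and $y_j\in N^2\cO$ for all $j<N$, then
\begin{equation}\label{eq:key2}
  \sum_{j=0}^Nu_j\Psi(j,N)\equiv\bigl(\Pi(N)+N^3g(N)\bigr)\sum_{j=0}^Nu_j \pmod{p^2N^4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta(j)=1+N\chi(j,N)+Nq(j)g(j+1)$. By \eqref{eq:Psi} and Lemma~\ref{lem:exact},
\begin{equation}\label{eq:Theta}
  \Psi(j,N)-\Theta(j)=(j-N)q(j)g(j+1)-j^3g(j).
\end{equation}
In particular, $\Theta(N)=\Pi(N)+N^3g(N)$. We multiply \eqref{eq:Theta} by $u_j$ and sum over $j$, using $q(j)y_j=(j+1)^2y_{j+1}-\varepsilon_j$ and
\begin{equation}\label{eq:binom}
  (N-j)\binom{N}{j}=(j+1)\binom{N}{j+1}=N\binom{N-1}{j}.
\end{equation}
The terms involving the $y_j$ telescope, which leaves
\begin{equation}\label{eq:exactsum}
  \sum_{j=0}^Nu_j\Psi(j,N)=\sum_{j=0}^Nu_j\Theta(j)+N\sum_{j=0}^{N-1}(-1)^j\binom{N-1}{j}\varepsilon_j\,g(j+1).
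\end{equation}
The last term is divisible by $p^2N^2$, and it vanishes if all $\varepsilon_j=0$.

The terms of $\chi$ that involve $j$ come from terms of $\Psi$ of degree at least $2$. They are therefore divisible by $p^2$, as is $g$. It follows that
\begin{equation*}
  \Theta(j)\equiv\Theta(N) \pmod{p^2N(N-j)}.
\end{equation*}
By \eqref{eq:binom}, the product $(N-j)u_j$ is divisible by $N$, and under the additional hypothesis it is divisible by $N^3$. Replacing $\Theta(j)$ with $\Theta(N)$ in \eqref{eq:exactsum} thus gives both congruences.
\end{proof}

For the rest of this section, we take $a=(p-1)/2$. The next lemma is the analogue of \eqref{eq:block} that is needed for odd $k$.

\begin{lemma}\label{lem:odd}
Let $N\geq1$, $L=\ell(N)$ and $\lambda=p^L\mu$. If $p\geq5$, then, for $0\leq b<p$ and $0\leq pj+b\leq pN$,
\begin{equation}\label{eq:odd}
  p^{3L+3}U_{pj+b}(X)\equiv p^{3L}U_j(x)\,\Pi_b(j) \pmod{p^{2L+2}}.
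\end{equation}
If $p=3$, then the same congruence holds modulo $p^{L+1}$.
\end{lemma}

\begin{proof}
We first keep $x$ as a variable. We have $Q(pj+a)=p^2q(j)$ and
\begin{equation}\label{eq:W}
  \frac{\Pi(j+1)}{\Pi(j)}=\prod_{\substack{0\leq i<p\\ i\neq a}}Q(pj+i)\Big/\prod_{i=1}^{p-1}(pj+i)^2 .
\end{equation}
The right-hand side is invariant under $j\mapsto-1-j$. Since $\Pi(0)=1$, this implies
\begin{equation}\label{eq:refl}
  \Pi(j)\,\Pi(-j)=1
\end{equation}
for integers $j\geq0$, and hence identically.

Put $V_j=p^3U_{pj}(X)/\Pi(j)$. Applying the recurrence for $U_i(X)$ a total of $p$ times, starting from $i=pj$, we find that
\begin{equation}\label{eq:V}
  (j+1)^2V_{j+1}=q(j)V_j-\frac{\rho(j)}{2j+1},
\end{equation}
where
\begin{equation}\label{eq:rho}
  \rho(j)=\frac{1}{\Pi(j+1)}\sum_{i=0}^{p-1}\frac{p(2j+1)}{2pj+2i+1}\prod_{l=i+1}^{p-1}\frac{Q(pj+l)}{(pj+l)^2}.
\end{equation}
The first fraction in the sum equals $1$ for $i=a$, and its denominator is a unit for $i\neq a$. Thus $\rho\in\cA$.

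We claim that $\rho(-\frac12)=1$. Only the term $i=a$ contributes at $j=-\frac12$, so that
\begin{equation*}
  \rho(-\tfrac12)=\frac{P}{\Pi(\frac12)},\qquad P=\prod_{l=a+1}^{p-1}\frac{Q(l-p/2)}{(l-p/2)^2}.
\end{equation*}
At $j=-\frac12$, the factors on the right of \eqref{eq:W} are equal in pairs, and their product is $P^2$. By \eqref{eq:refl}, the left-hand side is $\Pi(\frac12)^2$. Hence $\rho(-\frac12)^2=1$. Modulo $p$, we have $\Pi\equiv1$ and $Q(l-p/2)\equiv(l-a)^2$, so that $P\equiv a!^2/a!^2=1$. This proves the claim. We may therefore write
\begin{equation*}
  \rho(-1-j)=1-(2j+1)\varphi(j)
\end{equation*}
with $\varphi$ admissible. By \eqref{eq:tU} and \eqref{eq:V}, the differences $D_j=V_j-U_j(x)$ satisfy $D_0=0$ and
\begin{equation}\label{eq:D}
  (j+1)^2D_{j+1}=q(j)D_j-\varphi(-1-j).
\end{equation}

Suppose that $p\geq5$. In \eqref{eq:rho}, replace $j$ by $-1-j$ and $i$ by $p-1-b$. Together with \eqref{eq:refl} and \eqref{eq:block}, this gives
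\begin{equation*}
  t_j(x)\,\frac{\rho(-1-j)}{2j+1}=p\sum_{b=0}^{p-1}\frac{t_{pj+b}(X)}{2(pj+b)+1}.
\end{equation*}
For integers $x\geq0$, we sum over $j\geq0$ and apply Lemma~\ref{lem:sums} on both sides to obtain
\begin{equation*}
  \frac{1}{2x+1}-\sum_{j\geq0}t_j(x)\,\varphi(j)=\frac{p}{2X+1}=\frac{1}{2x+1}.
\end{equation*}
The sum on the left thus vanishes. By Lemma~\ref{lem:reduce}, we have $\varphi=\cL h$ for some $h\in p^2\Z_p\langle j,x\rangle$, that is,
\begin{equation*}
  \varphi(-1-j)=q(j)h(-j)-(j+1)^2h(-1-j).
\end{equation*}
By \eqref{eq:D}, the sequence $D_j-h(-j)$ satisfies the same recurrence as $t_j$. Consequently,
\begin{equation}\label{eq:Dh}
  D_j=h(-j)-h(0)\,t_j(x).
\end{equation}

Now let $\lambda=p^L\mu$ and $j\leq N$. If $p\geq5$, then $D_j\in p^2\cO$ by \eqref{eq:Dh} and Lemma~\ref{lem:int}. If $p=3$, we only use that $\varphi$ is divisible by $p$, and Lemma~\ref{lem:int} applied to \eqref{eq:D} shows that $p^{2L}D_j\in p\cO$. In either case, we may replace $U_j(x)$ with $V_j$ in the congruence to be proved, and for $b=0$ it then becomes an equality. If $b\geq1$, then $j<N$, and $b$ steps of the recurrence for $U_i(X)$ give
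\begin{equation*}
  p^3U_{pj+b}(X)-V_j\,\Pi_b(j)\in\frac{p^2}{2j+1}\,\cO,
\end{equation*}
because the only denominator that can fail to be a unit is $2(pj+a)+1=p(2j+1)$. As $v_p(2j+1)\leq L$, multiplying by $p^{3L}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=mp^{r-1}$, $L=\ell(N)$ and $\lambda=p^L\mu$. Then $L\geq v_p(N)$ and $\ell(pN)=L+1$. By Lemma~\ref{lem:gf},
\begin{equation}\label{eq:coeff}
  16^NE_N(x)=\sum_{s\geq0}\cJ_{2s+2}(N)\mu^{2s},\qquad 16^Np^{3L}O_N(x)=\sum_{s\geq0}\cJ_{2s+3}(N)\mu^{2s}.
\end{equation}
The same holds with $(N,L,x)$ replaced by $(pN,L+1,X)$. In particular, the integrality of $\cJ_k(N)$ follows from Lemma~\ref{lem:int}.

By \eqref{eq:t} and \eqref{eq:block},
\begin{equation}\label{eq:PiN}
  \Pi(N)=\frac{t_{pN}(X)}{t_N(x)}=\frac{c_{pN}}{c_N}\prod_{\substack{0\leq i<pN\\ p\nmid 2i+1}}\left(1-\frac{4p^2\lambda^2}{(2i+1)^2}\right).
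\end{equation}
Suppose that $p\geq5$. The series $\Gamma_p(2pN)/\Gamma_p(pN)^2\in\cA$ has constant term $1$ and no linear term. Hence
\begin{equation}\label{eq:c}
  \frac{c_{pN}}{c_N}=16^{(1-p)N}\,\frac{\Gamma_p(2pN)^2}{\Gamma_p(pN)^4}\equiv16^{(1-p)N} \pmod{p^2N^2}.
\end{equation}
Since $\lambda\in N\cO$, we conclude that $\Pi(N)\equiv16^{(1-p)N}$ modulo $p^2N^2$. Now \eqref{eq:EPsi} and \eqref{eq:key}, with $y_j=t_j(x)$, give
\begin{equation}\label{eq:evenfinal}
  16^{pN}E_{pN}(X)\equiv16^NE_N(x) \pmod{p^2N^2}.
\end{equation}

Next, take $y_j=p^{3L}U_j(x)$, so that $\varepsilon_j=-p^{3L}/(2j+1)\in N\cO$ for $j<N$. By \eqref{eq:block} and Lemma~\ref{lem:odd},
\begin{equation}\label{eq:OPsi}
  p^{3L+3}O_{pN}(X)\equiv\sum_{j=0}^N(-1)^j\binom{N}{j}y_j\,\Psi(j,N) \pmod{p^2N^2}.
\end{equation}
Another application of \eqref{eq:key} yields
\begin{equation}\label{eq:oddfinal}
  16^{pN}p^{3L+3}O_{pN}(X)\equiv16^Np^{3L}O_N(x) \pmod{p^2N^2}.
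\end{equation}
In view of \eqref{eq:coeff}, congruences \eqref{eq:evenfinal} and \eqref{eq:oddfinal} prove \eqref{eq:main} for even and odd $k$, respectively.

Finally, let $p=3$. Then \eqref{eq:OPsi} holds modulo $pN$. In \eqref{eq:Psi}, both $\psi$ and $\chi$ are divisible by $p$, and $j\binom{N}{j}$ is divisible by $N$. Thus $\binom{N}{j}\Psi(j,N)\equiv\binom{N}{j}$ modulo $pN$. Since also $16^{pN}\equiv16^N$ modulo $pN\Z_p$, congruences \eqref{eq:evenfinal} and \eqref{eq:oddfinal} hold modulo $pN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $p=7$, let $m$ be prime to $7$, and put $M=7m$ and $k=2M-2$. For $r\geq1$, define
\begin{equation*}
  F_r(\mu)=M!^2\,E_{7^rm}\bigl(7^{r-1}\mu-\tfrac12\bigr),
\end{equation*}
and let $f_r$ be the coefficient of $\mu^{2M-4}$ in $F_r$. By Lemma~\ref{lem:gf}, we have $f_r=M!^2\,7^{w(r-1)}J_k(7^rm)$. Hence $R_r=f_r/f_1$ if $f_1\neq0$. We will choose $m$ so that $v_7(f_1)=B+5$, and then show that $v_7(f_r)=5$ for all $r\geq2$.

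By the definition of $E_M$,
\begin{equation}\label{eq:F1}
  F_1=\sum_{j=0}^M\binom{M}{j}\frac{M!^2}{j!^2}\prod_{i=0}^{j-1}\Bigl(\mu^2-\bigl(i+\tfrac12\bigr)^2\Bigr).
\end{equation}
Only the terms with $j\geq M-2$ contribute to $f_1$. In terms of
\begin{equation*}
  P_1(n)=\sum_{i=0}^{n-1}\bigl(i+\tfrac12\bigr)^2=\frac{n^3}{3}-\frac{n}{12},\qquad
  P_2(n)=\sum_{i=0}^{n-1}\bigl(i+\tfrac12\bigr)^4=\frac{n^5}{5}-\frac{n^3}{6}+\frac{7n}{240},
\end{equation*}
we obtain
\begin{align*}
  f_1&=\frac{P_1(M)^2-P_2(M)}{2}-M^3P_1(M-1)+\frac{M^3(M-1)^3}{2}\\
  &=\frac{49m}{1440}\bigl(5m-3+7G(m)\bigr)
\end{align*}
for a polynomial $G$ with coefficients in $\Z_7$. By Hensel's lemma, the last factor has a root $m_0\equiv2 \pmod 7$ in $\Z_7$, and its valuation at $m$ is $v_7(m-m_0)$. We fix a positive integer $m$ with $v_7(m-m_0)=B+3$. Then $7\nmid m$ and $v_7(f_1)=B+5$.

We also record that $F_1\equiv(\mu^7-\mu)^{2m}$ modulo $7$, by \eqref{eq:F1}. Hence the coefficient $f^*$ of $\mu^{2M-6}$ in $F_1$ is congruent to $-2m$ and is a unit.

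Next, we need some power sums. Let
\begin{equation*}
  T_d(n)=\sum_{\substack{0<i<n\\ 7\nmid i}}\frac{1}{i^d},\qquad S_d(n)=\sum_{\substack{0\leq i<n\\ 7\nmid 2i+1}}\frac{1}{(2i+1)^d}.
\end{equation*}
Suppose that $7^e\mid n$ with $e\geq1$. Both sums then run evenly over the units modulo $7^e$, so they are divisible by $7^e$ if $6\nmid d$ (see, for instance, \cite[Lemma 2.2]{oss}). Expanding $(i+bn)^{-2}$ in powers of $n$, we find that, for integers $c\geq1$,
\begin{equation*}
  T_2(cn)\equiv cT_2(n)-c(c-1)nT_3(n) \pmod{7^{3e}}.
\end{equation*}
Taking $n=7$ and $c=7m$ gives $T_2(49m)\equiv7mT_2(7)$ modulo $7^3$. Since $T_2(7)=7\cdot767/3600$, it follows that $v_7(T_2(49m))=2$. Taking $n=49m$ and $c=2$ gives
\begin{equation*}
  4S_2(49m)=4T_2(98m)-T_2(49m)\equiv7T_2(49m) \pmod{7^4}.
\end{equation*}
Therefore $v_7(S_2(49m))=3$.

We now determine $v_7(f_2)$. Let $N=M$, $\lambda=\mu$ and $y_j=M!^2t_j(x)$. Then $y_M\in\cO$, and $y_j\in M^2\cO$ for $j<M$. By \eqref{eq:EPsi} and \eqref{eq:key2},
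\begin{equation}\label{eq:F2}
  F_2\equiv\bigl(\Pi(M)+M^3g(M)\bigr)F_1 \pmod{7^6}.
\end{equation}
In the product \eqref{eq:PiN}, the coefficient of $\mu^4$ is $196^2\bigl(S_2(49m)^2-S_4(49m)\bigr)/2$. This coefficient and all later ones are divisible by $7^6$, so that
\begin{equation*}
  \Pi(M)\equiv\frac{c_{7M}}{c_M}\bigl(1-196\,S_2(49m)\,\mu^2\bigr) \pmod{7^6}.
\end{equation*}
For $p=7$ we have $\alpha=\frac{29}{42}>\frac23$. Hence $\psi_l/l!$ is divisible by $7^3$ for all $l\geq2$, and so are the nonconstant terms of $\psi_1$. Since $g_1=1$, it follows from \eqref{eq:g} that $g$ is congruent to a constant modulo $7^3$. Thus $M^3g(M)$ is congruent to a constant modulo $7^6$, and \eqref{eq:F2} takes the form
\begin{equation*}
  F_2\equiv(\theta_0+\theta_1\mu^2)F_1 \pmod{7^6},\qquad \theta_0,\theta_1\in\Z_7,\qquad v_7(\theta_1)=5.
\end{equation*}
Therefore $f_2\equiv\theta_0f_1+\theta_1f^*$ modulo $7^6$. As $v_7(f_1)\geq6$ and $f^*$ is a unit, we obtain $v_7(f_2)=5$.

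Finally, let $r\geq3$, and take $N=7^{r-1}m$, $\lambda=7^{r-2}\mu$ and $y_j=M!^2t_j(x)$. Repeated use of the second identity in \eqref{eq:block} shows that $y_j\in\cO$ for $j\leq N$. The product in \eqref{eq:PiN} is congruent to $1$ modulo $7^{2r}$, because $7^2\lambda^2=7^{2r-2}\mu^2$ and $S_2(7N)$ is divisible by $7^2$. By \eqref{eq:EPsi}, \eqref{eq:key} and \eqref{eq:c},
\begin{equation*}
  f_r\equiv16^{-6N}f_{r-1} \pmod{7^{2r}}.
\end{equation*}
By induction, $v_7(f_r)=5$ for all $r\geq2$. Moreover, $v_7(16^6-1)=1$, so that $v_7(16^{-6N}-1)=r$. Hence $v_7(f_r-f_{r-1})=r+5$ as soon as $r+5<2r$. Dividing by $f_1$ proves the theorem.
\end{proof}

\section{Comments on related sequences}\label{sec:other}

Lemmas~\ref{lem:block}--\ref{lem:key} hold for every digit $a$, so they also apply away from the parameter $-\frac12$. In this section, $p\geq5$.

\begin{example}
The polynomials
\begin{equation*}
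  E_n(X)=\sum_{j=0}^n\binom{n}{j}\binom{X}{j}\binom{X+j}{j}
\end{equation*}
are denoted by $s_n(X)$ in \cite{zwsun}. Given $X\in\Z_p$, write $X=px+a$ with $x\in\Z_p$ and $0\leq a<p$. Then $t_j(x)\in\Z_p$ for all $j$, and \eqref{eq:EPsi} and \eqref{eq:key} give
\begin{equation}\label{eq:general}
  E_{pN}(X)\equiv\Pi(N)E_N(x) \pmod{p^2N^2}.
\end{equation}
By \eqref{eq:Psi} and \eqref{eq:Hstar}, we have $\Pi(N)=\Psi(N,N)\equiv1+2pNH^*(X)$ to the same modulus. Hence, for all integers $m,r\geq1$,
\begin{equation*}
  E_{mp^r}(X)\equiv\bigl(1+2mp^rH^*(X)\bigr)E_{mp^{r-1}}(x) \pmod{p^{2r}}.
\end{equation*}
\end{example}

\begin{example}
Let $(X,K)$ be one of $(-\frac13,27)$, $(-\frac14,64)$ and $(-\frac16,432)$. The sequences $G(n)=K^nE_n(X)$ are Legendrian in the sense of \cite{zagier}, and congruences for them are studied in \cite{zhsun}. In each case, $x$ equals $X$ or $-1-X$, so that $t_j(x)=t_j(X)$. Moreover, $K^nt_n(X)$ equals
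\begin{equation*}
  \binom{2n}{n}\binom{3n}{n},\qquad \binom{2n}{n}\binom{4n}{2n},\qquad \binom{3n}{n}\binom{6n}{3n},
\end{equation*}
respectively. Jacobsthal's congruence (see \cite[Lemma 2.1]{oss}) states that $\binom{up^r}{vp^r}\big/\binom{up^{r-1}}{vp^{r-1}}\equiv1$ modulo $p^{3r}$ for integers $u\geq v\geq0$. Thus $\Pi(N)\equiv K^{(1-p)N}$ modulo $p^3N^3$, and \eqref{eq:general} becomes
\begin{equation*}
  G(mp^r)\equiv G(mp^{r-1}) \pmod{p^{2r}}.
\end{equation*}
\end{example}

\section{Concluding remarks}\label{sec:concl}

Table~\ref{tbl:values} lists the first higher Ap\'ery-like numbers. For $p=5$, one more step of \eqref{eq:rec} gives
\begin{equation*}
  5^3J_3(5)\equiv5^2J_4(5)\equiv16\equiv16^{-4} \pmod{25},
\end{equation*}
in agreement with \eqref{eq:main}. This also shows that the factor $16^n$ in $\cJ_k(n)$ cannot be omitted. The exponent $2r$ cannot be raised in general, since $\cJ_2(5)-\cJ_2(1)=516900$ is not divisible by $5^3$.

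\begin{table}[h]
  \renewcommand{\arraystretch}{1.5}
  \begin{tabular}{|c|c|c|c|c|c|}
    \hline
    $n$ & $0$ & $1$ & $2$ & $3$ & $4$\\
    \hline
    $J_2(n)$ & $1$ & $\frac34$ & $\frac{41}{64}$ & $\frac{147}{256}$ & $\frac{8649}{16384}$\\
    \hline
    $J_3(n)$ & $0$ & $1$ & $\frac{65}{48}$ & $\frac{13247}{8640}$ & $\frac{704707}{430080}$\\
    \hline
    $J_4(n)$ & $0$ & $1$ & $\frac{11}{8}$ & $\frac{907}{576}$ & $\frac{1739}{1024}$\\
    \hline
  \end{tabular}
  \medskip
  \caption{\label{tbl:values}Solutions of \eqref{eq:rec} for $k=2,3,4$}
\end{table}

Three questions remain. First, for $p=3$ we have only proved \eqref{eq:main} modulo $3^r$. The bound \eqref{eq:gamma} is too weak in that case to guarantee the convergence of \eqref{eq:g}, and we do not know the optimal modulus.

Secondly, Theorem~\ref{thm:main} implies that $\cJ_k(mp^r)$ has a $p$-adic limit as $r\to\infty$. For $p\geq5$, this limit is nonzero as soon as $v_p(\cJ_k(mp^r))<2r+2$ for a single $r\geq0$. We do not know for which $k$, $m$ and $p$ it vanishes.

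Finally, Kimoto and Wakayama \cite{kw2} express the generating function of the numbers attached to $k=4$ through automorphic integrals. It would be interesting to derive \eqref{eq:main} from that description, and to find a modular explanation for odd $k$.

\end{document}
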